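\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,array}
\def\Eqn#1{Eq.~(\ref{#1})}
\def\tabl#1{Table~\ref{#1}}
\def\dg{^\circ}

\title{\bf Infinite involution groups and the PMNS matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pal and Byakti searched for finite groups, generated by residual involutions, that fix the PMNS matrix. Finiteness forces all nine products of a charged lepton involution with a neutrino involution to have finite order, although five finite orders already overdetermine the mixing. We drop finiteness and put no bound on the orders. We prove that in the experimentally allowed region at most five of the products can have finite order, and we find all cases with five. Apart from a known golden ratio column, which JUNO disfavors, they obey $|U_{\tau3}|^2=\frac12$ and $|U_{\mu1}|=\sin(\frac\pi6-\theta_{13})$, up to the exchange of $\mu$ and $\tau$. These solutions fix all nine moduli and violate CP, with $|\cos\delta|\approx0.46$. We also list, without using data, all mixing matrices that have no zero and at least seven finite orders.
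\end{abstract}

\section{Introduction}

Two of the three lepton mixing angles are large, and this has long been read as a sign of symmetry. In the approach of Lam \cite{Lam}, the symmetries of the charged lepton and neutrino mass terms are subgroups of one flavor group. The relations of that group then constrain the PMNS matrix $U$.

Pal and Byakti \cite{PB,BP} took all the residual generators to be involutions. They showed that a finite Coxeter group fixes at most a row or a column. A computer search among other groups, of order below 3000, gave one candidate for the full matrix, a group of order 1080.

For finite groups and Majorana neutrinos, the fully determined matrices were classified by Fonseca and Grimus \cite{FG}, using vanishing sums of roots of unity (see also \cite{Hu}). The only series that agreed with the data of the time has $|U_{e2}|^2=\frac13$, or $\sin^2\theta_{12}\approx0.341$. The global fit that includes the first JUNO data gives \cite{fit}
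\begin{equation}
\sin^2\theta_{12}=0.3096^{+0.0057}_{-0.0073}\,,
\label{juno}
\end{equation}
so this series is now disfavored too.

Here we keep the involutions and give up finiteness. The idea of imposing finite orders on products of generators, even when the resulting group is infinite, is due to Hernandez and Smirnov \cite{HS}. By itself it predicts little, since four such conditions can be tuned to any four mixing parameters. We therefore ask when there are more conditions than the parameters they fix. We answer this completely for the observed range of the angles, and find a new series of solutions.

\section{PMNS matrix and the orders of products}\label{s:orders}

In the basis where the charged lepton masses are diagonal, let $T_\ell$ ($\ell=e,\mu,\tau$) be the diagonal matrix with $+1$ in position $\ell$ and $-1$ elsewhere. Define $S_\alpha$ ($\alpha=1,2,3$) in the same way. The neutrino mass term is invariant under $S'_\alpha=US_\alpha U^\dagger$, and
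\begin{equation}
T_eT_\mu T_\tau=S'_1S'_2S'_3=1\,.
\end{equation}
Our assumptions are these.
\begin{enumerate}
\item There are three generations, and no element of $U$ vanishes.
\item The flavor group is the group $G$ generated by $T_e,T_\mu,S'_1,S'_2$. It may be finite or infinite.
\end{enumerate}

Put
\begin{equation}
x_{\ell\alpha}=|U_{\ell\alpha}|^2\,,\qquad y_{\ell\alpha}=2x_{\ell\alpha}-1\,,
\end{equation}
so that $|y_{\ell\alpha}|<1$. The matrix $T_\ell S'_\alpha$ lies in SU(3) and has the real trace $1+2y_{\ell\alpha}$. Its eigenvalues are therefore $1$ and $e^{\pm iA}$, with $\cos A=y_{\ell\alpha}$ \cite{BP}. It has finite order exactly when $y_{\ell\alpha}$ is the cosine of a rational multiple of $\pi$. In that case we call the position $\ell\alpha$ {\it finite}. Let $n$ be the number of finite positions. A finite group has $n=9$.

Each row and each column of $y$ sums to $-1$. With $\{\ell,j,k\}=\{e,\mu,\tau\}$ and $\{\alpha,\beta,\gamma\}=\{1,2,3\}$, this gives
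\begin{align}
-y_{\ell1}-y_{\ell2}-y_{\ell3}=1\,,\qquad -y_{e\alpha}-y_{\mu\alpha}-y_{\tau\alpha}&=1\,,\label{three}\\
y_{\ell\beta}+y_{\ell\gamma}-y_{j\alpha}-y_{k\alpha}&=0\,,\label{four}\\
y_{\ell\alpha}-y_{j\beta}-y_{j\gamma}-y_{k\beta}-y_{k\gamma}&=1\,.\label{five}
\end{align}
In the last two we call $\ell\alpha$ the {\it center}. There are $6+9+9$ identities, of which Refs.~\cite{PB,BP} needed only the first six. We call $U$ {\it overdetermined} if all the positions occurring in one of these 24 identities are finite.

No other identity needs to be considered. To see this, draw a graph whose six vertices are the rows and the columns, and join $\ell$ to $\alpha$ when $\ell\alpha$ is not finite.
\begin{itemize}
\item If the graph is disconnected, its smallest component is a single vertex, an edge, or a path on three vertices. All positions that link this component to the other vertices are finite. They are the positions in \Eqn{three}, (\ref{four}) or (\ref{five}) respectively, so $U$ is overdetermined.
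\item If the graph is connected, take a spanning tree. The four entries outside the tree, which include all the finite ones, can be chosen freely. The row and column sums then give the other five, one leaf at a time.
\end{itemize}
A connected graph on six vertices needs five edges. Hence {\it every matrix with $n\ge5$ is overdetermined}.

In the connected case the finite orders imply no relation among the mixing parameters, because cosines of rational angles are dense. An example is a Coxeter group with a square diagram, whose four labels fix a $2\times2$ block of $x$.

\section{Sums of cosines of rational angles}\label{s:sums}

We need the following fact. It is a special case of known results \cite{CJ,PR,KKPR}, and we derive it in the form that we use.

\medskip\noindent{\bf Lemma.} {\it Let $t_1,\dots,t_r$ be cosines of rational multiples of $\pi$, with $|t_i|<1$. Suppose that $r\le4$ and their sum is $0$, or that $r\le5$ and their sum is $1$. Then the list can be partitioned into blocks which, up to an overall sign in each block, appear in \tabl{t:blocks}.}
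\medskip

\begin{table}[ht]
\caption{The possible blocks. To split $\cos B$ means to replace it by the two numbers $\cos(B\pm60\dg)$, which have the same sum.\label{t:blocks}}
$$
\begin{array}{llc}
\hline
\mbox{Name}&\mbox{Members}&\mbox{Sum}\\ \hline
\mbox{zero}&\{0\}&0\\
\mbox{pair}&\{t,-t\}&0\\
\mbox{triple}&\{\cos\phi,\,-\cos(60\dg-\phi),\,-\cos(60\dg+\phi)\},\quad 0<\phi\le30\dg&0\\
\mbox{half}&\{\frac12\}&\frac12\\
P&\{\cos36\dg,\cos108\dg\}\approx\{0.809,-0.309\}&\frac12\\ \hline
\mbox{split }P&\{0.809,0.669,-0.978\},\quad\{0.914,-0.105,-0.309\},&\frac12\\
&\{0.914,-0.105,0.669,-0.978\}&\\
H&\{\cos\frac\pi7,\cos\frac{3\pi}7,\cos\frac{5\pi}7\}\approx\{0.901,0.223,-0.623\}&\frac12\\
\mbox{split }H&\{0.901,0.956,-0.733,-0.623\},\quad\{0.901,0.223,0.365,-0.989\},&\frac12\\
&\{0.826,0.075,0.223,-0.623\}&\\ \hline
\end{array}
$$
\end{table}

A vanishing sum of roots of unity is called minimal if no proper nonempty part of it vanishes. We use three results of Poonen and Rubinstein (Theorem 3.1 and Lemmas 4.1 and 4.2 of \cite{PR}).
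\begin{itemize}
\item A minimal sum with at most 12 terms has no repeated term. If it has at most 9 terms, it consists of the vertices of a regular $p$-gon with $p=2,3,5$ or $7$. For $p=5,7$, some but not all of the vertices $z$ may be replaced by the two roots $ze^{\pm i\pi/3}$.
\item A vanishing sum with at most 12 terms that is invariant under complex conjugation can be divided into minimal sums which are self-conjugate or come in conjugate pairs.
\item In a self-conjugate minimal sum of the kind just described, the polygon and the set of replaced vertices are both invariant under conjugation.
\end{itemize}

Write $2t_i=z_i+\bar z_i$. The $z_i$ and $\bar z_i$ are non-real roots of unity. They form a vanishing sum, provided we add two extra terms $-1$ when $\sum t_i=1$. Divide this sum into minimal pieces as above. The two extra terms lie in different pieces, and each of these has at least three terms because $+1$ does not occur. So no piece has more than 9 terms.

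A self-conjugate piece with $p=2$ gives a zero. For odd $p$ its polygon has one real vertex. This vertex is either an extra term, or it is replaced and gives a half. The other vertices give, up to sign, a half for $p=3$, the block $P$ for $p=5$, and $H$ for $p=7$. The last two may be split, but the limit of 9 terms allows only one split in $H$.

In a conjugate pair each piece has at most 6 terms. The $t_i$ are the real parts of the terms of one piece, with any extra term left out. For $p=2$ we get a pair. For $p=3$ we get a triple or two halves. For $p=5$ the two pieces use at least ten terms, so each must contain an extra $-1$. If this $-1$ is a vertex, we get $P$ twice, with at most one split. If it comes from a replaced vertex, we get a half together with $P$ split twice. This proves the lemma.

As a first application, the three terms of \Eqn{three} must be two halves and a zero, or a half and $P$. A row or column with three finite positions is therefore a permutation of
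\begin{equation}
\left(\tfrac12,\tfrac14,\tfrac14\right)\quad\mbox{or}\quad\left(g_+,\tfrac14,g_-\right),\qquad g_\pm=\tfrac18(3\pm\sqrt5)\,,
\label{lines}
\end{equation}
in agreement with Refs.~\cite{PB,FG}.

\section{Searching all groups with four involution generators}\label{s:search}

We use the standard parametrization, with $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. We call $U$ {\it allowed} if
\begin{equation}
0.28\le s_{12}^2\le0.34\,,\qquad 0.020\le s_{13}^2\le0.025\,,\qquad 0.40\le s_{23}^2\le0.60\,,
\label{box}
\end{equation}
with $\delta$ arbitrary. This region is wider than the $3\sigma$ ranges of the fit \cite{fit}, and it is symmetric under the exchange of the $\mu$ and $\tau$ rows.

\medskip\noindent{\bf Main result.} {\it An allowed matrix is overdetermined if and only if one of the following holds.
\begin{itemize}
\item[\rm(A)] $x_{e1}=g_+$ and $\{x_{\mu1},x_{\tau1}\}=\{\frac14,g_-\}$.
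\item[\rm(B)] $\theta_{13}$ is a rational multiple of $\pi$, and
\begin{equation}
|U_{\tau3}|^2=\tfrac12\,,\qquad |U_{\mu1}|=\sin\left(\tfrac\pi6-\theta_{13}\right),\qquad |U_{\mu2}|=\sin\left(\tfrac\pi6+\theta_{13}\right).
\label{rule}
\end{equation}
\item[\rm(B$'$)] The same as {\rm(B)}, with $\mu$ and $\tau$ exchanged.
\end{itemize}
Every allowed matrix has $n\le5$, and $n=5$ is attained.}
\medskip

We begin with the ranges of the entries. For $\ell=\mu,\tau$, the triangle inequality and \Eqn{box} give
\begin{equation}
\begin{aligned}
\sqrt{0.112}-\sqrt{0.0108}&\le|U_{\ell1}|\le\sqrt{0.204}+\sqrt{0.0108}\,,\\
\sqrt{0.264}-\sqrt{0.0051}&\le|U_{\ell2}|\le\sqrt{0.432}+\sqrt{0.0051}\,.
\end{aligned}
\end{equation}
The other moduli are single products of sines and cosines. The resulting bounds are in \tabl{t:range}.

\begin{table}[ht]
\caption{Bounds on $y_{\ell\alpha}$ for an allowed matrix, rounded outwards.\label{t:range}}
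$$
\begin{array}{cccc}
\hline
&\alpha=1&\alpha=2&\alpha=3\\ \hline
e&[0.287,\,0.412]&[-0.454,\,-0.333]&[-0.960,\,-0.950]\\
\mu,\tau&[-0.894,\,-0.382]&[-0.609,\,0.062]&[-0.220,\,0.176]\\ \hline
\end{array}
$$
\end{table}

Each identity of the form (\ref{four}) or (\ref{five}) contains an entry of the $e$ row. We need three further observations.

\begin{itemize}
\item[(i)] {\it No entry of the $e$ row equals an entry that lies in another row and another column.} The table leaves only $y_{e2}=y_{\ell1}$ to be excluded, and
$$
\frac{|U_{\ell1}|}{|U_{e2}|}\le\frac{\sqrt{0.6}\,(1+s_{13}\cot\theta_{12})}{c_{13}}<0.99\,.
$$

\item[(ii)] {\it At most one entry of $y$ has modulus $\frac12$, and it equals $-\frac12$.} By the table, such an entry is negative and lies at $\mu1$, $\mu2$, $\tau1$ or $\tau2$. Two in one column would give $y_{e1}=0$ or $y_{e2}=0$. If $y_{\mu1}=y_{\tau2}$, then \Eqn{four} with center $\tau1$ gives $y_{\tau3}=y_{e1}$, contrary to (i). The case $y_{\tau1}=y_{\mu2}$ is the same. Two in one row would make that row of $x$ equal to $(\frac14,\frac14,\frac12)$. Orthogonality to the $e$ row then requires $|U_{e1}|\le|U_{e2}|+\sqrt2\,|U_{e3}|$, that is,
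$$
1-\sin2\theta_{12}\le2\tan^2\theta_{13}\,.
$$
The left side exceeds $0.0525$ and the right side is below $0.0513$.

\item[(iii)] {\it The blocks in the lower part of \tabl{t:blocks} do not occur.} All but the last contain a member of modulus $0.901$, $0.914$ or $0.978$, which \tabl{t:range} forbids. The last could occur only in \Eqn{five}, together with a half. None of these five moduli fits the $e$ row.
\end{itemize}

We now apply the lemma to each kind of identity.

\paragraph{Three terms.} The first solution in \Eqn{lines} violates (ii). The second has the entries $y=0.309,-\frac12,-0.809$. The value $0.309$ fits only at $e1$, and $-\frac12$ does not fit in the $e$ row. This is case (A).

\paragraph{Five terms.} At least two blocks must have the sum $+\frac12$, and by (ii) at most one of them is a half. A block $P$ contains the term $0.809$, which can only be $-y_{\mu1}$ or $-y_{\tau1}$. Both cannot have this value, since then $y_{e1}=0.618$. So there is one $P$ and one half. The $2\times2$ part of \Eqn{five} thus contains an entry $-\frac12$ and, without loss of generality, the entry $y_{\tau1}=-0.809$.

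Consider the other member of $P$, the term $-0.309$. If it comes from the $2\times2$ part, it is $-y_{e1}$. That part then occupies the rows $e$ and $\tau$, and the first column gives $y_{\mu1}=-\frac12$. This is a second entry $-\frac12$, contrary to (ii). If the term is the center, the table puts the center at $\mu2$. The $2\times2$ part is then $\{e1,e3,\tau1,\tau3\}$, which has no place for $-\frac12$. So there is no solution.

\paragraph{Four terms.} With the blocks that remain, four terms with sum zero are of one of three kinds: two pairs; the list $\pm\{0,-\frac12,0.809,-0.309\}$; or a zero and a triple.

Take two pairs first. If $y_{\ell\beta}+y_{\ell\gamma}=0$, then $U_{\ell\alpha}=0$. Otherwise the two row entries equal the two column entries in some order, contrary to (i).

In the second kind, the only entry from the $e$ row must be $y_{e1}=0.309$. The center is then $\mu1$ or $\tau1$; take it to be $\mu1$. The terms are $y_{\mu2},y_{\mu3},-y_{e1},-y_{\tau1}$, so $y_{\tau1}=-0.809$ and $y_{\mu2}=-\frac12$. The first column gives $y_{\mu1}=-\frac12$, contrary to (ii).

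There remain a zero and a triple. The largest modulus in the triple is $\cos\phi$. If $y_{e3}$ is absent from the identity, then $\cos\phi\le0.894$, so $26\dg<\phi\le30\dg$. Every term then has modulus above $0.8$ or below $0.1$. This excludes $y_{e1}$ and $y_{e2}$ as well, which is impossible. Hence $y_{e3}=-\cos2\theta_{13}$ is present, and $\phi=2\theta_{13}$. The other two moduli in the triple obey
\begin{equation}
0.72<\cos(60\dg-2\theta_{13})<0.75\,,\qquad 0.20<\cos(60\dg+2\theta_{13})<0.24\,.
\label{triple}
\end{equation}
Neither fits $y_{e1}$ or $y_{e2}$, so the center is $\mu3$ or $\tau3$. For the center $\mu3$, the terms $y_{\mu1},y_{\mu2},-y_{\tau3}$ are $0$ and $-\cos(60\dg\mp2\theta_{13})$ in some order. The bounds $y_{\tau3}\le0.176$ and $y_{\mu2}\ge-0.609$ leave only
\begin{equation}
y_{\tau3}=0\,,\qquad y_{\mu1}=-\cos(60\dg-2\theta_{13})\,,\qquad y_{\mu2}=-\cos(60\dg+2\theta_{13})\,.
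\end{equation}
This is case (B). The center $\tau3$ gives (B$'$). Conversely, each of the three cases makes all positions of the corresponding identity finite.

\paragraph{The bound on $n$.} The three cases exclude one another. Indeed, \Eqn{triple} is incompatible with the column (A), while (B) and (B$'$) together give $U_{e3}=0$. So at most one identity has all its positions finite. Suppose that $n\ge6$, and set aside one position of this identity. At least five finite positions remain. By the graph argument of Sec.~\ref{s:orders} they contain a second identity, which is a contradiction. Hence $n\le5$. Matrices with $n=5$ are constructed in the next section.

\medskip
Case (A) is the $H_3$ solution of Ref.~\cite{PB}. It requires $s_{12}^2=1-g_+/c_{13}^2>0.328$, which exceeds the value in \Eqn{juno} by more than three times the upper error. Below this value of $s_{12}^2$, only (B) and (B$'$) remain.

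\section{Groups that give the full matrix}\label{s:full}

The first relation in \Eqn{rule} is equivalent to
\begin{equation}
s_{23}^2=\frac{\cos2\theta_{13}}{2c_{13}^2}\,.
\label{s23}
\end{equation}
It implies $x_{\mu1}+x_{\mu2}=\frac12+s_{13}^2$, so the other two relations reduce to the single condition $x_{\mu2}-x_{\mu1}=\frac{\sqrt3}2\sin2\theta_{13}$. In the standard parametrization,
$$
x_{\mu2}-x_{\mu1}=(c_{23}^2-s_{23}^2s_{13}^2)\cos2\theta_{12}-2s_{23}c_{23}s_{13}\sin2\theta_{12}\cos\delta\,.
$$
Therefore
\begin{equation}
\cos\delta=\frac{(1-s_{13}^2\cos2\theta_{13})\cos2\theta_{12}-\sqrt3\,c_{13}^2\sin2\theta_{13}}{2s_{13}\sin2\theta_{12}\sqrt{\cos2\theta_{13}}}\,.
\label{delta}
\end{equation}
\Eqn{s23} is familiar from charged lepton corrections to maximal atmospheric mixing \cite{Petcov}, and sum rules for $\cos\delta$ from a single fixed element are discussed in Ref.~\cite{GPST}. To our knowledge \Eqn{delta} is new.

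For $\theta_{12}$ and $\theta_{13}$ in the ranges of \Eqn{box}, the numerator lies between $-0.215$ and $-0.043$, and the denominator exceeds $0.248$. Thus $-0.87<\cos\delta<0$. An allowed matrix obeying \Eqn{rule} exists for every such pair of angles, and {\it it always violates CP}.

Now take $\theta_{13}$ to be a rational multiple of $\pi$. As $\theta_{12}$ varies, each of the entries $e1,e2,\tau1,\tau2$ sweeps an interval, so any one of them can be made finite. This gives $n=5$ and completes the proof of the main result. The group $G$ is infinite, because the other four products have infinite order.

The predictions are shown in \tabl{t:pred}. Case (B$'$) follows from (B) by $s_{23}\leftrightarrow c_{23}$ and $\cos\delta\to-\cos\delta$.

\begin{table}[ht]
\caption{Predictions for $s_{13}^2=0.022$ and $s_{12}^2=0.3096$. The error in \Eqn{juno} changes $\cos\delta$ by about $0.05$.\label{t:pred}}
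$$
\begin{array}{cccc}
\hline
\mbox{Case}&s_{23}^2&\cos\delta&\delta\\ \hline
\mbox{(B)}&0.489&-0.46&118\dg\mbox{ or }242\dg\\
\mbox{(B$'$)}&0.511&+0.46&62\dg\mbox{ or }298\dg\\ \hline
\end{array}
$$
\end{table}

As an example, impose on the two Klein groups the relations
\begin{equation}
(T_\tau S'_3)^4=(T_\mu S'_2)^7=(T_\tau S'_1)^{14}=(T_eS'_3)^{42}=(T_\mu S'_1)^{21}=1\,.
\end{equation}
Within \tabl{t:range}, each of the first four has only one solution:
$$
y_{\tau3}=0\,,\qquad y_{\mu2}=\cos\tfrac{4\pi}7\,,\qquad y_{\tau1}=\cos\tfrac{5\pi}7\,,\qquad y_{e3}=\cos\tfrac{19\pi}{21}\,.
$$
These values fix the whole matrix $x$. They give $\theta_{13}=\pi/21$ and $y_{\mu1}=\cos\frac{16\pi}{21}$, so the fifth relation holds as well. Numerically,
\begin{equation}
x\approx\begin{pmatrix}0.6783&0.2995&0.0222\\0.1335&0.3887&0.4778\\0.1883&0.3117&0.5000\end{pmatrix},
\end{equation}
which corresponds to $s_{12}^2=0.306$, $s_{13}^2=0.0222$, $s_{23}^2=0.489$ and $\cos\delta=-0.447$.

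\section{Other matrices with many finite orders}\label{s:many}

We now set the data aside and find all matrices with $n\ge7$. Up to permutations of rows and columns and transposition, {\it there are three with $n=9$ and two with $n=8$, and those with $n=7$ form five series and five isolated cases.} In this section the rows are numbered $1,2,3$.

We use a standard criterion \cite{JS}. A positive matrix $x$ with unit row and column sums comes from a unitary matrix if and only if the three numbers $\sqrt{x_{1\alpha}x_{2\alpha}}$ satisfy the triangle inequalities.

Suppose first that two rows are finite. Take them from \Eqn{lines} in every relative order, and obtain the third row by subtraction. With $h=\frac18(1+\sqrt5)$, the matrices with positive entries are
\begin{gather}
\begin{pmatrix}\frac12&\frac14&\frac14\\[2pt]\frac14&\frac12&\frac14\\[2pt]\frac14&\frac14&\frac12\end{pmatrix},\qquad
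\begin{pmatrix}\frac12&\frac14&\frac14\\[2pt]\frac14&g_+&g_-\\[2pt]\frac14&g_-&g_+\end{pmatrix},\qquad
\begin{pmatrix}g_+&\frac14&g_-\\[2pt]g_-&g_+&\frac14\\[2pt]\frac14&g_-&g_+\end{pmatrix},\label{nine}\\[4pt]
\begin{pmatrix}\frac12&\frac14&\frac14\\[2pt]g_-&g_+&\frac14\\[2pt]h&g_-&\frac12\end{pmatrix},\qquad
\begin{pmatrix}g_+&\frac14&g_-\\[2pt]\frac14&g_+&g_-\\[2pt]g_-&g_-&2h\end{pmatrix}.\label{eight}
\end{gather}
All five pass the criterion. Those in \Eqn{nine} have $n=9$ and already appear in Ref.~\cite{FG}. They cover every finite group, including the one of order 1080, and no entry is below $g_-\approx0.095$. Those in \Eqn{eight} have $n=8$, since their last rows are not in \Eqn{lines}.

If $n\ge7$ and no two rows or two columns are finite, then exactly two positions are not finite, and we may place them at $23$ and $32$. The first row and the first column come from \Eqn{lines}, and \Eqn{four} reads
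\begin{equation}
y_{22}-y_{33}=y_{13}-y_{21}\equiv D\,.
\end{equation}

For $D=0$ we get
\begin{equation}
x=\begin{pmatrix}z&a&b\\ b&w&1-b-w\\ a&1-a-w&w\end{pmatrix},\qquad
\frac{\sqrt{ab}}{1+\sqrt z}\le\sqrt w\le\frac{\sqrt{ab}}{1-\sqrt z}\,.
\end{equation}
The bounds solve the triangle condition, which here is $[(1-z)w-ab]^2\le4zabw$. \Eqn{lines} offers five choices of $z$ and $\{a,b\}$. The number $\sqrt w$ is any cosine of a rational angle in the stated interval that leaves all entries positive. These are the five series, and all but finitely many of their members have $n=7$.

For $D\ne0$, we can make $D>0$ by exchanging the last two rows and the last two columns. If the first row and the first column are of different types, we can transpose so that the row is the rational one. This leaves the six possibilities in \tabl{t:seven}. When $D$ is itself a cosine, the lemma applied to $(y_{22},-y_{33},-D)$ gives $y_{22}=\cos A$ with
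\begin{equation}
\begin{array}{ll}
D=\cos60\dg:&A=36\dg,60\dg,90\dg,108\dg,\\
D=\cos72\dg:&A=12\dg,36\dg,72\dg,90\dg,120\dg,132\dg,\\
D=\cos36\dg:&A=24\dg,36\dg,60\dg,72\dg,90\dg,96\dg.
\end{array}
\end{equation}
For $D=\sqrt5/2$ we apply the lemma to all four terms. Unless they form two pairs, one of $y_{22},y_{33}$ is $0$ or $\pm\frac12$. The other then has modulus above 1 or equal to $(\sqrt5-1)/2$. The latter is not the cosine of a rational angle, since its Galois conjugate lies outside $[-1,1]$. So there are two pairs, and $A=36\dg$ or $72\dg$.

Finally we discard the values of $A$ for which $x_{23}$ or $x_{32}$ is non-positive or equals $\frac14$, $\frac12$ or $g_\pm$. The survivors are listed in \tabl{t:seven}, and five of them pass the criterion. In none of them is the second row or column of the form (\ref{lines}), so they have exactly $n=7$.

\begin{table}[ht]
\caption{Isolated candidates with seven finite positions.\label{t:seven}}
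$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{cccccc}
\hline
\mbox{First row}&\mbox{First column}&D&A&\sqrt{x_{1\alpha}x_{2\alpha}}&\mbox{Unitary?}\\ \hline
\frac14,\frac14,\frac12&\frac14,\frac14,\frac12&\cos60\dg&108\dg&0.250,\,0.294,\,0.450&\mbox{yes}\\
\frac14,g_-,g_+&\frac14,g_-,g_+&\sqrt5/2&\mbox{none}&&\\
g_+,g_-,\frac14&g_+,g_-,\frac14&\cos72\dg&90\dg&0.250,\,0.219,\,0.318&\mbox{yes}\\
&&&132\dg&0.250,\,0.126,\,0.430&\mbox{no}\\
g_-,\frac14,g_+&g_-,\frac14,g_+&\cos36\dg&96\dg&0.155,\,0.335,\,0.445&\mbox{yes}\\
\frac14,\frac14,\frac12&\frac14,g_-,g_+&\cos36\dg&96\dg&0.155,\,0.335,\,0.478&\mbox{yes}\\
\frac14,\frac12,\frac14&\frac14,g_-,g_+&\cos72\dg&132\dg&0.155,\,0.288,\,0.430&\mbox{yes}\\ \hline
\end{array}
$$
\end{table}

\section{Comments and warnings}

The observed lepton mixing has room for one finite order beyond the four that can always be fitted, and for no more. The quark mixing matrix $V$ has no such room. There every $|y|$ exceeds $0.88$, and the only block in \tabl{t:blocks} with such large members is the pair. An overdetermined $V$ would therefore satisfy \Eqn{four} through two pairs, and $|V|$ would be symmetric after a permutation of columns. In each column, two entries would then be repeated elsewhere in the matrix. But $|V_{ub}|$ and $|V_{tb}|$ each differ from all the other moduli.

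An infinite flavor group needs some care. If it acts linearly and unitarily on all the fields, the Lagrangian is also invariant under its closure, which is a continuous group. This can be avoided by letting it act non-linearly on the scalars, an idea borrowed from modular flavor symmetry \cite{Fer}. Take a hyperbolic quadrilateral with right angles at two opposite vertices $Q_T$ and $Q_S$, and with the other two vertices at infinity. The reflections in its sides generate the free product of two Klein groups, which maps onto $G$. Both Klein groups map injectively, so the kernel acts freely on the hyperbolic plane. The quotient is a surface on which $G$ acts properly discontinuously, and the stabilizers of $Q_T$ and $Q_S$ are the two residual groups.

Let the charged lepton masses depend on one scalar field with values in this surface, and the neutrino masses on another. Any invariant potential for either field is stationary at $Q_T$ and $Q_S$, because the stabilizers fix no tangent vector. If the two fields sit at these points, all covariant mass matrices have the residual symmetries of Sec.~\ref{s:orders}. As with finite groups, the separation of the two sectors is an assumption.

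The result has some limits. We have counted only the products $T_\ell S'_\alpha$. Our statements hold whatever other relations $G$ obeys, but we have not classified the constraints that longer products could impose. The Majorana phases and the sign of $\delta$ are not fixed. The values of $\theta_{12}$ and $\theta_{13}$ depend on the group and are dense in their ranges, so the predictions common to the whole series are Eqs.~(\ref{s23}) and (\ref{delta}).

Finally, ``allowed'' refers to \Eqn{box}, and we have made no likelihood fit. The preferred values of $\theta_{23}$ and $\delta$ are still unsettled; a recent analysis puts the best fit for $\delta$ at $1.08\pi$ for normal ordering and $1.54\pi$ for inverted ordering \cite{new}. A measurement that excludes both lines of \tabl{t:pred}, together with the column (A), would rule out every overdetermined solution, whether the group is finite or infinite.

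\end{document}
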